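\documentclass[12pt]{article}
\begin{document}
\title{Parasupersymmetric solutions of the Boussinesq-type systems of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We find all analytic solutions of the modified Gelfand--Dickey systems, for every order $n$ and every flow of order $k\ge2$, along which the auxiliary operator of the Lax pair is a parasuperhamiltonian. For $k=2$ they are the travelling waves and three explicit families built on the free, Airy and oscillator operators. For the modified Boussinesq system only travelling waves occur. For $k\ge3$ they are stationary unless $k$ divides $n$ and $n\ge k^2$, when generalized coherent states appear. In all cases the underlying Darboux chain closes by itself.
\end{abstract}

\section{Introduction.}
In [1] the Miura map between the KdV and modified KdV equations was explained by supersymmetry. The Boussinesq (Bq) equation has a similar map to a modified system (mBq), with a $3\times3$ Lax equation $M_t=[H,M]$ [2]. Yurov [3] related this map to parasupersymmetry (PSUSY); see also [4]. He showed that the auxiliary operator $H$ obeys the PSUSY algebra only for special potentials. These are described by a second-order differential equation with two constants $c_1,c_2$, and he proposed a travelling wave reduction for $c_1\ne c_2$. For the operator $M^3$ he gave a larger, ``complete'' algebra with three generators.

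Both ingredients exist in every order. The PSUSY algebra of Rubakov and Spiridonov [5] was extended in [6,7], and mBq is the case $n=3$, $k=2$ of the modified Gelfand--Dickey hierarchy [8--10]. Closed chains of Darboux transformations (DT) were studied in [11], and PSUSY of the nonstationary Schr\"odinger equation in [12]. We know of no determination of the solutions which keep the PSUSY of $H$ during the evolution.

Our goal is to find all of them, for all $n$ and $k$, allowing the factorization constants to depend arbitrarily on time. Theorem 1 treats $k=2$. It settles the Bq case, where $c_1\ne c_2$ turns out to be possible only in a degenerate situation, and it gives solutions with several velocities for $n\ge4$. Theorem 2 treats $k\ge3$ and gives the exact condition for nonstationary solutions to exist. Theorem 3 shows that the ordinary algebra for $H$ always extends to the complete one.

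\section{Darboux chains and parasupersymmetry.}
All functions are complex valued and analytic on a product of discs in $x$ and $t$. The statements are local, and we shrink the discs when needed. A prime is $\partial=d/dx$, applied to the coefficients in the case of an operator, and a dot is $d/dt$. A {\it scalar} is a function of $t$ alone. The symbol $O(\partial^m)$ means an operator of order at most $m$.

Let $n\ge2$, take indices modulo $n$, and put
$$
q_i=\partial+f_i,\qquad \sum_{i=1}^nf_i=0,\qquad L_i=q_{i+n-1}\cdots q_{i+1}q_i .
$$
Fix a polynomial $\phi(z)=z^k+\gamma_{k-1}z^{k-1}+\dots+\gamma_1z$ with $k\ge2$, and let
$$
B_i=\phi(L_i^{1/n})_+=\partial^k+\gamma_{k-1}\partial^{k-1}+b_i\partial^{k-2}+\dots
$$
The coefficients of $B_i$ are differential polynomials in the $f_j$. The operator $K_i=B_{i+1}q_i-q_iB_i$ is a function [10, Lemma 1.1]. Also $\sum K_i=0$, because $[B_1,L_1]=\sum_iq_n\cdots q_{i+1}K_iq_{i-1}\cdots q_1$ is $O(\partial^{n-2})$. The modified system is
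$$
f_{i,t}=B_{i+1}q_i-q_iB_i .
\eqno(1)
$$
It is the Lax equation $M_t=[H,M]$, where $M=\sum_{i=1}^nq_ie_{i+1,i}$, $H={\rm diag}(B_1,\dots,B_n)$, and the $e_{i,j}$ are matrix units. For $n=3$ and $\phi=z^2$ it is mBq, and $H$ is the operator $H_{II}$ of [3].

We call $H$ a {\it parasuperhamiltonian} at time $t$ if it commutes with some
$$
Q=\sum_{i=1}^{n-1}p_ie_{i+1,i},\qquad p_i=\partial+g_i .
$$
This one condition produces the whole algebra. Indeed, it says that $B_{i+1}p_i=p_iB_i$. So $B_i$ acts on $\ker p_i$ as a number $\mu_i$, and $B_i-\mu_i=r_ip_i$, $B_{i+1}-\mu_i=p_ir_i$ for a differential operator $r_i$. Put $Q^+=\sum_{i<n}r_ie_{i,i+1}$ and let $\bar\mu$ be the mean of $\mu_1,\dots,\mu_{n-1}$. Then
$$
\begin{array}{c}
Q^n=(Q^+)^n=0,\qquad [H,Q]=[H,Q^+]=0,\\[4pt]
\displaystyle\sum_{j=0}^{n-1}Q^{n-1-j}Q^+Q^j=(n-1)Q^{n-2}(H-\bar\mu),
\end{array}
\eqno(2)
$$
and the same holds with $Q$ and $Q^+$ interchanged. In the last relation each of the two nonzero matrix entries picks up every factor $H-\mu_i$ exactly once. Up to normalization, (2) is the algebra of [5,6] for $H-\bar\mu$, and a scalar shift of $H$ does not affect (1). The algebra used in [3] is the case $n=3$, $\mu_1=\mu_2=0$.

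A {\it PSUSY solution} is a solution of (1) for which $H$ is a parasuperhamiltonian at every $t$. No regularity of $Q$ in $t$ is assumed. We call $B_i$ the {\it vertex} $i$ and $f_i$ the {\it link} $i$. The definition concerns only the links $1,\dots,n-1$.

\medskip
{\bf Lemma 1.} {\it For a solution of (1), $B_{i+1}p_i=p_iB_i$ at time $t$ if and only if $g_i=f_i+c_i$, where the number $c_i=c_i(t)$ satisfies}
$$
f_{i,t}=-c_i\,(B_{i+1}-B_i).
\eqno(3)
$$

{\bf Proof.} The coefficient of $\partial^{k-1}$ in (1) gives
$$
b_{i+1}-b_i=-kf_i'.
\eqno(4)
$$
The intertwining relation gives the same with $g_i$, so $c_i=g_i-f_i$ does not depend on $x$. Finally, $B_{i+1}p_i-p_iB_i=f_{i,t}+c_i(B_{i+1}-B_i)$. $\diamond$

\medskip
The next lemma will serve to check that our lists are solutions.

\medskip
{\bf Lemma 2.} {\it Let $\sum f_i=0$, and let differential operators $\tilde B_i$ satisfy $f_{i,t}=\tilde B_{i+1}q_i-q_i\tilde B_i$ for all $i$ modulo $n$. If $\tilde B_1-B_1=O(1)$, then all $\tilde B_i-B_i$ equal one scalar, and $f$ solves (1).}

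{\bf Proof.} Put $\Delta_i=\tilde B_i-B_i$. Then $\Delta_{i+1}q_i-q_i\Delta_i=f_{i,t}-K_i$ is a function. By induction all $\Delta_i$ equal the function $\Delta_1$, so $f_{i,t}-K_i=-\Delta_1'$. Summing over $i$ gives $\Delta_1'=0$. $\diamond$

\medskip
A {\it loop} at an operator $B$, with {\it shift} $\delta$, is a list $g_1,\dots,g_m$ of functions of one variable for which there are operators $B^{(j)}$ with
$$
B^{(j+1)}(\partial+g_j)=(\partial+g_j)B^{(j)},\qquad B^{(1)}=B,\qquad B^{(m+1)}=B+\delta .
$$
Its product $P=(\partial+g_m)\cdots(\partial+g_1)$ satisfies $[B,P]=-\delta P$. The kernels of the partial products form a $B$-invariant flag $V_1\subset\dots\subset V_m=\ker P$, and
$$
g_j=-\left(\log\frac{W_j}{W_{j-1}}\right)',
\eqno(5)
$$
where $W_j$ is a Wronskian of $V_j$ and $W_0=1$.

Conversely, if $P$ is monic and $[B,P]=-\delta P$, then $B$ preserves $\ker P$, and each complete invariant flag gives a loop by (5). This is Crum's construction [13]: if $P_j$ is monic with kernel $V_j$, then $P_jB$ kills $V_j$, so it has the form $B^{(j+1)}P_j$. Thus the loops are known once the operators $P$ are known. We need them in three cases, which are classical in the theory of the Weyl algebra [14].

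\medskip
{\bf Lemma 3.} {\it Give $\partial$ weight $1$ and $x$ weight $k-1$. Let $B$ and $\tilde B$ be monic operators of order $k$ with polynomial coefficients, of weight at most $k$, and with the same constant coefficient of $\partial^{k-1}$. If $\tilde BP=PB$ for a monic differential operator $P$, then $\tilde B=B+\delta$ with $\delta$ constant. Moreover, with $\chi$ a monic polynomial:

(a) if $B=\partial^2$, then $\delta=0$ and $P=\chi(\partial)$;

(b) if $B=\partial^2+\alpha x$, $\alpha\ne0$, then $\delta=0$ and $P=\chi(B)$;

(c) if $B=rp$, where the monic operators $p,r$ generate the Weyl algebra and $[p,r]=w\ne0$ is constant, then $P=p^l\chi(B)$, $\delta=lw$, or $P=r^l\chi(B)$, $\delta=-lw$, with $l\ge0$.}

{\bf Proof.} Write $P=\sum a_j\partial^{m-j}$. The coefficient of $\partial^{m+k-1-j}$ in $\tilde BP-PB$ is $ka_j'$ plus a linear differential expression in $a_0,\dots,a_{j-1}$ with polynomial coefficients. Hence all $a_j$ are polynomials. Weights add in products, and a commutator lowers the sum of the weights by at least $k$. So $(\tilde B-B)P=[P,B]$ shows that $\tilde B-B$ has weight at most $0$ and is a constant.

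In (a), ${\rm ad}\,B$ lowers any positive degree in $x$ by exactly one. In (b), it lowers any positive degree in $\partial$ by exactly one when $P$ is written as $\sum\chi_j(B)\partial^j$. In both cases $\delta=0$ and that degree is zero. In (c), the monomials $r^ap^b$ form a basis, $[B,r^ap^b]=(a-b)w\,r^ap^b$, and $r^ap^a$ is a polynomial in $B$. $\diamond$

\section{PSUSY structure of the second flow.}
Let $k=2$. The term $\gamma_1z$ is removed by a change $x\to x+\gamma_1t$, so we take $\phi=z^2$. Then $B_i=\partial^2+u_i$, $u_{i+1}=u_i-2f_i'$, and (1) becomes
$$
f_{i,t}=f_i''-2f_if_i'-u_i'=-f_i''-2f_if_i'-u_{i+1}' .
\eqno(6)
$$
Condition (3) reads
$$
f_{i,t}=2c_i(t)f_i' .
\eqno(7)
$$
For $n=3$ and constant $c_i$ this relation is implicit in the formulas of [3]. Given a loop $g_1(y),\dots,g_m(y)$ and a constant $c$, we call the list $g_j(x+2ct)-c$ the loop {\it moving with parameter} $c$.

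\medskip
{\bf Theorem 1.} {\it The PSUSY solutions of (6) are exactly the lists $(f_1,\dots,f_n)$ with zero sum which, after a cyclic relabelling, have one of the following forms.

(T) One loop with zero shift at some $\partial^2+U(y)$, moving with a parameter $c$. These are all the travelling waves of (6).

(F) A concatenation of loops at $\partial^2$, each moving with its own parameter.

(A) A concatenation of loops at $\partial^2+\alpha y$, with one $\alpha\ne0$, each moving with its own parameter.

(O) A concatenation of loops at rest at $\partial^2-\lambda^2(x-x_0)^2$, with one $\lambda\ne0$ and one $x_0$, and of single entries
$$
\pm\lambda(x-x_0)+Ce^{\mp2\lambda t},
\eqno(8)
$$
each with its own sign and constant $C$.}

\medskip
The loops in (F), (A) and (O) are given explicitly by (5) and Lemma 3. The families may overlap.

\medskip
{\bf Proof.} Along a moving loop take $\tilde B_j$ to be $B^{(j)}$ at $y=x+2ct$. Then
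$$
\tilde B_{j+1}q_j-q_j\tilde B_j=-c(\tilde B_{j+1}-\tilde B_j)=2cf_j'=f_{j,t}.
$$
An entry (8) satisfies (6) and (7) with $u_j=-\lambda^2(x-x_0)^2$ and $u_{j+1}=u_j\mp2\lambda$. At each junction the operators agree up to a scalar, which we add to all operators of the next piece. After a full turn the potential has changed by $-2\sum f_i'=0$. By Lemmas 1 and 2, every list in the theorem is a PSUSY solution.

Now take any PSUSY solution. A link satisfying (7) is of one of three kinds. It is {\it flat} if $f_i'\equiv0$; then $f_i$ is constant and $u_i'=u_{i+1}'=0$. Otherwise (7) determines $c_i(t)$ as an analytic function, and $f_i=F_i(x+\xi_i(t))$ with $\dot\xi_i=2c_i$. We call such a link {\it uniform} if $c_i$ is constant and {\it accelerated} if it is not.

For a nonflat link put $D_i=\partial_t-2c_i\partial$. Applying $D_i$ to (6) gives
$$
D_iu_i'=D_iu_{i+1}'=-2\dot c_if_i' .
\eqno(9)
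$$
So if two nonflat links $i,j$ meet at a vertex with potential $u$, then
$$
(c_j-c_i)u''=\dot c_jf_j'-\dot c_if_i' .
\eqno(10)
$$
By (6) and (7) we also have
$$
u'=\pm f_l''-(f_l^2)'-2c_lf_l',\qquad l=i,j .
\eqno(11)
$$

{\it Step 1. Accelerated links are linear in $x$.} Suppose that link $i<n$ is accelerated and $f_i''\not\equiv0$. Let $j<n$ be an adjacent link. By (9) it is not flat.

Assume first that $c_j\not\equiv c_i$, and use the variable $y=x+\xi_j(t)$. By (10) and (11), for all $t$ the function $F_i'(y+\xi_i-\xi_j)$ lies in the span of
$$
F_j',\qquad F_j'',\qquad \bigl(\pm F_j''-(F_j^2)'\bigr)'.
$$
Since $\xi_i-\xi_j$ is not constant, we may differentiate with respect to this translation parameter. Thus the derivatives of $F_i'$ span a finite-dimensional space, and $F_i$ is a quasi-polynomial, that is, a finite sum of polynomials times exponentials $e^{\kappa y}$. The same holds for $F_j$ if link $j$ is accelerated.

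The right side of (10) involves only the accelerated links among $i,j$. If they contain a nonzero exponent, take one, $\kappa$, of largest modulus. By (11), $u''$ contains the exponent $2\kappa$, which the right side of (10) does not. So they are polynomials, of largest degree $m\ge2$. Then $u''$ has degree $2m-2$, while the right side has degree at most $m-1$. This is a contradiction.

Hence $c_j\equiv c_i$, and (10) gives $f_j'=f_i'$. By induction, all links $1,\dots,n-1$ have the same $c(t)$ and the same derivative $f_1'\not\equiv0$. Then $f_n=-\sum_{i<n}f_i$ satisfies (7) with this $c(t)$. Applying (10) to the links $n-1$ and $n$ gives $f_1'=f_n'=-(n-1)f_1'$, which is impossible.

So an accelerated link is $f_i=\lambda_ix+\beta_i(t)$ with a constant $\lambda_i\ne0$. By (6), $u_i''=u_{i+1}''=-2\lambda_i^2$.

\smallskip
{\it Step 2. Division into blocks.} Call a vertex {\it special} if its potential is a polynomial in $x$ of degree at most $2$. Both ends of a flat or accelerated link are special. By (10), two uniform links with different parameters meet at a special vertex. If there is no special vertex, the links $1,\dots,n-1$ are therefore uniform with one parameter $c$. Then $f$ is a travelling wave, and Lemma 1 gives (T).

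Otherwise the special vertices cut the links $1,\dots,n-1$ into blocks. The {\it inner} blocks have two special ends. There are also an initial and a final block, possibly empty, with one special end. Each block is a single flat link, a single accelerated link, or a string of uniform links with one parameter.

At fixed $t$, apply Lemma 3 to the product of the $p_i$ over an inner block. It shows that $v=u_j'$ is the same function at all special vertices. It remains to control link $n$, on which nothing was assumed.

\smallskip
{\it Step 3. The case $v'\equiv0$.} There are no accelerated links. A special vertex is an end of a flat or uniform link, so by (9) $v$ is a constant $\alpha$. By Lemma 3(a,b) the inner blocks have zero shift. The sum of the $f_i$ over such a block is then independent of $x$, and by (7) it is constant. Hence
$$
f_n=-a-b+{\rm const},
$$
where $a$ and $b$ are the sums over the initial and final blocks. If one of these blocks is empty, or if $c_1=c_{n-1}$, then link $n$ satisfies (7) with a constant $c_n$.

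We show that nothing else can happen. In the remaining case the vertices $1$ and $n$ are not special, and $u_1'=\alpha+2a''$, $u_n'=\alpha-2b''$. So $a''\not\equiv0$ and $b''\not\equiv0$. Also $D_1a=D_{n-1}b=0$. In equation (6) for $i=n$, the operator $D_1D_{n-1}$ kills every term except $(ab)'$, and
$$
D_1D_{n-1}(ab)=-4(c_1-c_{n-1})^2a'b' .
$$
Thus $(a'b')'=0$. The function $a''/a'=-b''/b'$ is killed by both $D_1$ and $D_{n-1}$, so it is a constant $\kappa\ne0$. Up to additive constants, $a$ and $b$ are then nonzero multiples of $e^{\kappa x}$ and $e^{-\kappa x}$. But now $(a^2)'$ is the only term of that equation containing $e^{2\kappa x}$, a contradiction.

So link $n$ is flat or uniform. Repeat Step 2 on the whole cycle, starting from a special vertex. All blocks are now inner, and each is a moving loop at $\partial^2+\alpha y$. This gives (F) if $\alpha=0$ and (A) if $\alpha\ne0$.

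\smallskip
{\it Step 4. The case $v'\not\equiv0$.} There are no flat links. By (9) or Step 1, $v'$ is constant, so $v=-2\lambda^2(x-x_0(t))$ with $\lambda\ne0$. Every block of uniform links has a special end, so by (9) its parameter is $c=-\dot x_0/2$.

If there is no uniform link, then $f_i=\lambda_ix+\beta_i(t)$ for all $i$, including $i=n$. Equation (6) gives $\lambda_i^2=\lambda^2$ and $\dot\beta_i=-2\lambda_i\beta_i-2\lambda^2x_0$. Since $\sum\lambda_i=\sum\beta_i=0$, we obtain
$$
\sum\lambda_i\beta_i=-n\lambda^2x_0,\qquad \frac{d}{dt}\sum\lambda_i\beta_i=0,
$$
so $x_0$ is constant. In either case $c=-\dot x_0/2$ is a constant, shared by all uniform links.

Put $D=\partial_t-2c\partial$. Then $Du_j'=0$ at every vertex, and $Df_i$ is a scalar for $i<n$. So $\theta=Df_n$ is a scalar. Applying $D$ to (6) for $i=n$ gives
$$
\dot\theta=-2\theta f_n' .
$$
If $\theta\equiv0$, link $n$ satisfies (7). Otherwise $f_n'$ is a scalar killed by $D$, hence a constant, and $f_{n,t}$ is a scalar. By (6), vertex $n$ is special and $(f_n')^2=\lambda^2\ne0$. So (7) holds again.

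Now divide the whole cycle into blocks and put $y=x-x_0(t)$. By (6), an accelerated link is $\pm\lambda y-c+Ce^{\mp2\lambda t}$. Every other block is a loop at $\partial^2-\lambda^2y^2$ moving with parameter $c$. By Lemma 3(c) with $p=\partial+\lambda y$ and $r=\partial-\lambda y$, the sum of the $g_j$ over such a loop is a multiple of $y$. Therefore $\sum f_i$ is $-nc$ plus a linear combination of $y$ and $e^{\pm2\lambda t}$. This forces $c=0$ and gives (O). $\diamond$

\medskip
{\bf Corollary.} {\it For mBq the PSUSY solutions are exactly the travelling waves. For odd $n$ only (T) and (F) occur. Solutions which are not travelling waves exist in (F) for every $n\ge4$, and in (A) and (O) for every even $n\ge4$.}

{\bf Proof.} By Lemma 3, loops in (A) have even length. In (O) the length of each piece has the parity of its shift divided by $2\lambda$, and the shifts add up to zero. So both families need even $n$. A loop of length one at $\partial^2$ is constant, so for $n=3$ at most one loop in (F) is nonconstant.

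For $n=4$, examples in (F) and (O) are
$$
f_{1,2}=\mp\kappa_1\tanh\kappa_1(x+2ct)-c,\qquad f_{3,4}=\mp\kappa_2\tanh\kappa_2(x-2ct)+c,
$$
$$
f_{1,2}=\lambda x\pm e^{-2\lambda t},\qquad f_{3,4}=-\lambda x\pm e^{2\lambda t},
$$
with nonzero $\kappa_1,\kappa_2,c,\lambda$. Both are real and nonsingular for real parameters. For larger $n$, append zeros to the first list and pairs $\lambda x,-\lambda x$ to the second. In (A), take $n/2$ loops $(-\psi'/\psi,\ \psi'/\psi)$, where $\psi''+\alpha y\psi=0$, with parameters which add up to zero and are not all zero. $\diamond$

\medskip
{\bf Remark.} For mBq it follows that $c_1=c_2$ whenever $f_1$ and $f_2$ are both nonconstant. So the reduction proposed in [3] for $c_1\ne c_2$ gives a PSUSY solution only if $f_1$ or $f_2$ is constant.

Family (T) is the periodic dressing chain of [11]. For $n=3$ it contains the known elliptic chains
$$
f_i=\zeta(y+y_i)-\zeta(y+y_{i+1})+\zeta(d_i)-c,\qquad d_i=y_{i+1}-y_i,
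$$
where $y=x+2ct$, $3c=\sum\zeta(d_i)$, and $\zeta,\wp$ are the Weierstrass functions. The addition theorem and the identity $\sum u_i=-\sum f_i^2$ give $u_i=-2\wp(y+y_i)-2c^2$ and $\mu_i=\wp(d_i)-2c^2$. On this family the extra condition $\mu_1=\mu_2=0$ of [3] becomes $\wp(d_1)=\wp(d_2)=2c^2$.

\section{PSUSY structure of the higher flows.}
Let $k\ge3$. The role of the oscillator is now played by
$$
B=rp,\qquad p=\partial+g,\qquad r=\rho(\partial)+wx,\qquad [p,r]=w .
\eqno(12)
$$
Here $g$ and $w\ne0$ are constants, and $\rho$ is a monic polynomial of degree $k-1$ such that $B$ has no term in $\partial^{k-1}$. The loops at $B$ are given by (5) and Lemma 3(c). A {\it coherent entry} is a function $g+Ce^{wt}$ with $C\ne0$. We assign to it the shift $w$.

\medskip
{\bf Theorem 2.} {\it Let $k\ge3$. Every stationary solution of (1) is a PSUSY solution. Nonstationary PSUSY solutions exist if and only if
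$$
\phi=z^k,\qquad k\ \mbox{divides}\ n,\qquad n\ge k^2 .
\eqno(13)
$$
In that case they are exactly the lists which, after a cyclic relabelling, are concatenations of loops at one operator (12) and of $\nu\ge1$ coherent entries $g+C_je^{wt}$, with total shift zero and}
$$
\sum_{j=1}^{\nu}C_j^s=0,\qquad s=1,\dots,k-1 .
\eqno(14)
$$

{\bf Proof.} A stationary solution satisfies (3) with $c_i=0$. Take a nonstationary PSUSY solution, and call a link {\it moving} if $f_{i,t}\not\equiv0$. At least one link $i<n$ is moving.

For a moving link which satisfies (3), we have $c_i\ne0$, and $B_{i+1}-B_i$ has order zero. Since $k\ge3$, (4) gives $f_i'=0$. Then $w_i=B_{i+1}-B_i$ is a nonzero scalar, and $g_i$ is a scalar. The relation $(B_i+w_i)p_i=p_iB_i$ means $B_i'=w_ip_i$. Therefore
$$
B_i=h_i(\partial)+w_ix(\partial+g_i),\qquad B_{i+1}=B_i+w_i,\qquad \dot f_i=w_i(f_i-g_i).
\eqno(15)
$$
So far $w_i$, $g_i$ and the coefficients of the polynomial $h_i$ may depend on $t$.

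\smallskip
{\it Step 1. Every $B_{j,t}$ is a scalar.} A stationary link gives $B_{i+1,t}q_i=q_iB_{i,t}$, and a moving link $i<n$ gives $B_{i+1}=B_i+w_i$. So the claim holds at all vertices or at none. Suppose that it holds at none.

Consider a maximal string of stationary links among $1,\dots,n-1$ which starts at the end of a moving link. Its first vertex $B(t)$ has the form (15), with scalars $w(t)$ and $g(t)$. The kernel $V$ of any partial product of the $q_i$ along the string is finite-dimensional, independent of $t$, and invariant under every $B(t)$.

Choose $t_1,t_2$ such that $B(t_2)-B(t_1)$ is not a constant. With $g=g(t_1)$, write
$$
X=\frac{B(t_1)}{w(t_1)}=h(\partial)+x(\partial+g),\qquad
Y=\frac{B(t_2)}{w(t_2)}-X=\tilde h(\partial)+ex .
$$
Here $\deg h=k$. If $w(t_1)\ne w(t_2)$, then $\deg\tilde h=k$; otherwise $\deg\tilde h\le k-2$. In both cases $Y$ is not a constant. If $e=0$, put $Z=Y$. If $e\ne0$, put
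$$
Z=Y-[X,Y]=\frac{d}{dz}\Bigl((z+g)\tilde h(z)-eh(z)\Bigr)\Big|_{z=\partial},
$$
which has order $k$ or $k-1$.

Thus $V$ is invariant under an operator $Z$ of positive order with constant coefficients. A nonzero polynomial in $Z$ kills $V$, so $V$ consists of quasi-polynomials. The operator $X$ raises the degree of the polynomial factor of $e^{\kappa x}$ by one unless $\kappa=-g$. Since $V$ is finite-dimensional, all its elements are polynomials times $e^{-gx}$. By (5), the $f_i$ of the string are rational in $x$ and bounded at infinity.

A string which starts at vertex $1$ ends at a moving link. We treat it in the same way, passing to formal adjoints and reading it backwards; this preserves the form (15) up to sign. The moving links do not depend on $x$. Hence $f_1,\dots,f_{n-1}$, and so also $f_n$, are rational and bounded at infinity. The same is then true of the coefficients of every $B_i$. This contradicts the term $w_ix\partial$ in (15).

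\smallskip
{\it Step 2. Link $n$ satisfies (3).} By Step 1, $w_i$ and $g_i$ in (15) are constants. So a moving link $i<n$ is $f_i=g_i+C_ie^{w_it}$, and $B_{j,t}$ is the same scalar at all vertices. Put
$$
\theta=f_{n,t}=-\sum C_iw_ie^{w_it}.
$$
If $\theta\equiv0$, link $n$ is stationary. Otherwise $\dot\theta\not\equiv0$, because all $w_i$ are nonzero. Differentiating $\theta=B_1q_n-q_nB_n$ in $t$ gives $\dot\theta=\theta(B_1-B_n)$. So (3) holds with $c_n=-\theta^2/\dot\theta$, and (15) holds for link $n$ too, with constant $w_n$ and $g_n$.

Relabel so that link $1$ is moving. On the cycle, each maximal string of stationary links joins two operators of the form (15). By Lemma 3 all such operators differ by scalars, so they share $w$ and $g$. Dividing $h_1(z)$ by $z+g$, we write them as $rp$ plus scalars, with $r$ and $p$ as in (12), except that the coefficient of $\partial^{k-1}$ is for now $\gamma_{k-1}$. Hence $f$ is a concatenation of loops at $B=rp$ and coherent entries. The total shift is zero because $B_{n+1}=B_1$.

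\smallskip
{\it Step 3. Which of these lists are solutions.} Take any such list. Let $L^0$ be the operator obtained from $L_1$ by setting all $C_j=0$. It commutes with $B$, so by Lemma 3 it is a monic polynomial in $B$. Hence $n=k\ell$ for an integer $\ell$, and $L^0=B^\ell+O(\partial^{n-k})$.

Write the factor of a coherent entry as $p\,(1+C_je^{wt}p^{-1})$, and put
$$
\Pi=\prod_{j=1}^\nu\left(1+C_je^{wt}p^{-1}\right),\qquad \Lambda=B^{1/k}.
$$
We have $p'=0$, $r'=w$ and $B'=wp$. So differentiating the coefficients lowers the order by at least $k-1$ for every loop product $P$, and also for $\Lambda$. Since $[p^{-1},P]=-p^{-1}P'p^{-1}$, commuting $p^{-1}$ with $P$ or with $\Lambda$ lowers the order by at least $k+1$. Therefore
$$
L_1=B^\ell\,\Pi+O(\partial^{n-k}),\qquad L_1^{j/n}=\Lambda^j\Pi^{j/n}+O(\partial^{j-k}).
\eqno(16)
$$
For our solution $B_1-B$ is a scalar. With $\gamma_k=1$, (16) gives
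$$
\sum_{j=1}^k\gamma_j\Lambda^j\Pi^{j/n}=\Lambda^k+O(1).
$$
The coefficients of the positive powers of $\partial$ here are polynomials in $e^{wt}$. Their constant terms give $\gamma_1=\dots=\gamma_{k-1}=0$, so $\phi=z^k$. What remains is $\Pi^{k/n}=1+O(\partial^{-k})$. Taking the logarithm, we see that this is (14).

Conversely, let $\phi=z^k$ and take a list as in the theorem. By (14) and (16), $L_1$ has no term in $\partial^{n-1}$, so $\sum f_i=0$; also $B_1=B+O(1)$. Let $\tilde B_i$ be the operators of the loops, starting from $\tilde B_1=B$ and adding the accumulated shifts. They close up because the total shift is zero. For a coherent entry,
$$
(B+w)(p+Ce^{wt})-(p+Ce^{wt})B=wCe^{wt}=f_t .
$$
So Lemma 2 shows that $f$ solves (1). Every link has a first-order intertwiner, so $f$ is a PSUSY solution.

\smallskip
{\it Step 4. The bound on $n$.} The $C_j$ are nonzero, so (14) and Newton's identities give $\nu\ge k$. The coherent entries contribute the shift $\nu w$. By Lemma 3(c), it can be cancelled only by at least $\nu$ factors $r$, each of order $k-1$. Thus
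$$
n\ge\nu+\nu(k-1)=\nu k\ge k^2 .
$$
Conversely, for $n=k\ell$ with $\ell\ge k$, take $g=0$, $r=\partial^{k-1}+wx$ and
$$
L_1=\left(\partial^{k-1}+wx\right)^\ell\,\partial^{\ell-k}\left(\partial^k-e^{kwt}\right).
$$
The last factor splits into $k$ coherent entries, whose constants are minus the $k$-th roots of unity. They satisfy (14). The other factors split into loops by (5), and the total shift is zero. $\diamond$

\medskip
{\bf Remark.} Condition (13) fails for $n=2$ and $n=3$. So for all flows of order $k\ge3$ of the modified KdV and mBq hierarchies, the PSUSY solutions are exactly the stationary ones. The first nonstationary example has $k=3$, $n=9$.

\section{Completeness of the PSUSY algebra.}
In both proofs link $n$ turned out to satisfy (3), although this was not assumed. By Lemma 1 we obtain the following.

\medskip
{\bf Theorem 3.} {\it For every PSUSY solution of (1) and every $t$, there is $p_n=\partial+g_n$ with $B_1p_n=p_nB_n$.}

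\medskip
Hence we can form
$$
N=\sum_{i=1}^np_ie_{i+1,i},\qquad Q_j=N-p_je_{j+1,j},\qquad j=1,\dots,n,
$$
where $Q_n=Q$. By cyclic relabelling, each $Q_j$ has a partner $Q_j^+$ with which it satisfies (2). A path of $n-1$ links on the cycle omits exactly one link, so
$$
[H,Q_j]=0,\qquad Q_j^n=0,\qquad \sum_jQ_j=(n-1)N,\qquad \sum_jQ_j^{n-1}=N^{n-1}.
$$
For $n=3$ and $p_i=q_i$ these are the three generators of the complete algebra in [3], where they were attached to $M^3$ only. Theorem 3 provides them for the auxiliary operator of every flow.

The diagonal operator $N^n$ commutes with $H$. Thus each $B_i(t)$ commutes with a monic operator of order $n$. If $n$ and $k$ are coprime, $B_i(t)$ is therefore algebro-geometric in the sense of Burchnall and Chaundy [15].

\medskip
{\bf Remark.} For $\phi=z^n$ we have $H=M^n$, and every $f$ is stationary. So $M^n$ satisfies the ordinary algebra (2) for all potentials, with $p_i=q_i$, $r_i=q_{i+n-1}\cdots q_{i+1}$ and $\mu_i=0$. By (1), these $Q$ and $Q^+$ commute with $\partial_t-H$ for the operator $H$ of any flow. This elementary fact parallels the conserved supercharges of [12].

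\section{Conclusion.}
Preservation of PSUSY by the auxiliary operator is a rigid condition, and Theorems 1 and 2 list all analytic solutions which satisfy it. For mBq they are the travelling waves. For $n\ge4$ the second flow also admits several velocities and coherent states, and for the higher flows coherent states survive exactly under condition (13).

As in [3], the entries of $Q$ were taken to be of first order. Supercharges of higher order and non-analytic solutions are not covered here.

\bigskip
\centerline{\bf References}
\begin{enumerate}
\item V.A. Andreev and M.V. Burova, Theor. Math. Phys. {\bf 85}, 376 (1990).
\item F. Gesztesy, D. Race and R. Weikard, J. London Math. Soc. (2) {\bf 47}, 321 (1993).
\item A.V. Yurov, {\em Parasupersymmetric structure of the Boussinesq-type systems}, arXiv:nlin/0209018 (2002).
\item A.A. Yurova, A.V. Yurov and V.A. Yurov, TASK Quarterly {\bf 20}, 241 (2016).
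\item V.A. Rubakov and V.P. Spiridonov, Mod. Phys. Lett. A {\bf 3}, 1337 (1988).
\item A. Khare, J. Phys. A {\bf 25}, L749 (1992).
\item M. Tomiya, J. Phys. A {\bf 25}, 4699 (1992).
\item M. Adler, Commun. Math. Phys. {\bf 80}, 517 (1981).
\item B.A. Kupershmidt and G. Wilson, Invent. Math. {\bf 62}, 403 (1981).
\item L.A. Dickey, {\em Modified KP and discrete KP}, arXiv:solv-int/9902008 (1999).
\item A.P. Veselov and A.B. Shabat, Funct. Anal. Appl. {\bf 27}, 81 (1993).
\item B.F. Samsonov, Mod. Phys. Lett. A {\bf 11}, 2095 (1996).
\item M.M. Crum, Quart. J. Math. Oxford (2) {\bf 6}, 121 (1955).
\item J. Dixmier, Bull. Soc. Math. France {\bf 96}, 209 (1968).
\item J.L. Burchnall and T.W. Chaundy, Proc. London Math. Soc. (2) {\bf 21}, 420 (1923).
\end{enumerate}
\end{document}
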